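# Exact Ground State of the BCS Model with Spin Depairing: Exceptional Superfluids and Pair Crystals in Imaginary Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact ground-state energy, in the thermodynamic limit, of the non-Hermitian BCS Hamiltonian with spin depairing. Exceptional fermionic superfluidity has so far been obtained by assuming a static mean field. We remove this assumption by mapping the minimization over all imaginary-time-dependent pair fields onto a solvable linear program. On the square lattice, we prove that the static solution is exact for every attraction and depairing rate. On the cubic lattice, the predicted discontinuous breakdown does not occur. Superfluidity survives to a smaller, explicitly known attraction and vanishes continuously, through a phase whose pair field is a kink crystal in imaginary time. The same phase appears on every anisotropic rectangular lattice, and on a chain it fills the whole weak-coupling regime.

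*Introduction*—Non-Hermitian (NH) Hamiltonians describe the postselected dynamics of dissipative quantum gases. Their characteristic singularities are exceptional points (EPs), where eigenvectors coalesce. In the NH-BCS theory of two-body loss, EPs mark the end of the superfluid solution [1]. A different source of non-Hermiticity is spin depairing, an asymmetric hopping of opposite sign for the two spins [2,3]. Takemori, Yamamoto, and Koga found that it produces an *exceptional superfluid*, with EPs inside the ordered phase [4]. In their theory this phase extends to zero attraction on the square lattice, and ends with a jump of the order parameter on the cubic lattice. They later studied the effect of dimensionality [5].

These results rest on a saddle point that is constant in imaginary time. For the Hermitian BCS Hamiltonian, such a saddle gives the exact energy density [6]. NH systems have no variational principle to guarantee this. The question was raised for another NH pairing model in Ref. [7], and NH Hartree theory can fail outright [8]. Galitski asked whether time-dependent pair fields can compete with the static one [9], and order in imaginary time has been discussed in other settings [10–12]. To our knowledge, it has not been decided whether the exceptional superfluid is the ground state of an interacting Hamiltonian.

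In this Letter, we decide this for the BCS Hamiltonian underlying Ref. [4]. We bound the many-body energy from both sides and show that the bounds coincide. This gives a necessary and sufficient condition for the static theory to be exact, and identifies the solution that replaces it when the condition fails.

*BCS model with spin depairing*—We consider

$$
H=\sum_{\boldsymbol k}\epsilon_{\boldsymbol k}(n_{\boldsymbol k\uparrow}+n_{-\boldsymbol k\downarrow}-1)-\frac{U}{2N}(B^\dagger B+BB^\dagger),\tag{1}
$$

$$
B=\sum_{\boldsymbol k}c_{-\boldsymbol k\downarrow}c_{\boldsymbol k\uparrow},\qquad
\epsilon_{\boldsymbol k}=-2\sum_{j=1}^d t_j(\cos k_j+i\gamma\sin k_j),
$$

with $U>0$ and $0<\gamma\le1$. The lattice is periodic, with $N=L^d$ sites and $L\equiv2\pmod4$. Equation (1) is the half-filled Hubbard model of Ref. [4] with the interaction restricted to zero-momentum pairs, the channel retained by NH-BCS theory.

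We treat the cubic lattice ($t_j=1$) and all rectangular lattices ($t_1=1$, $0\le t_2\le1$), which range from chains to the square lattice. Their inner van Hove energies are $R_0=2$ and $R_0=2(1-t_2)$, respectively, and we put $\lambda_0=\gamma R_0$. Let $E_0$ be the smallest real part of an eigenvalue of $H$, and let $\langle\cdot\rangle$ denote the Brillouin-zone average.

In a pair field $\Delta(\tau)$, a level $\epsilon$ evolves with the matrix $M(\epsilon)$ defined by

$$
\partial_\tau M=(-\epsilon\sigma^z+\Delta\sigma^++\Delta^*\sigma^-)M,\qquad M|_{\tau=0}=1.\tag{2}
$$

For a smooth periodic field, let $\ell(\epsilon)\ge0$ be the growth rate of $M$, and define

$$
\mathcal E[\Delta]=\overline{|\Delta|^2}/U-\langle\ell(\epsilon_{\boldsymbol k})\rangle,\tag{3}
$$

where the bar is the time average. For constant $\Delta$ we have $\ell=\mathrm{Re}\sqrt{\epsilon^2+\Delta^2}$, and Eq. (3) is the energy used in Ref. [4]. The normal state has $e_{\rm N}=-\langle|\mathrm{Re}\,\epsilon_{\boldsymbol k}|\rangle$.

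The solution is governed by two functions,

$$
\chi(\lambda)=\frac12\left\langle\frac{|\mathrm{Re}\,\epsilon_{\boldsymbol k}|}{(\lambda+\mathrm{Im}\,\epsilon_{\boldsymbol k})^2+(\mathrm{Re}\,\epsilon_{\boldsymbol k})^2}\right\rangle,\qquad
G(s)=\frac1\pi\int_{-s}^s\frac{\chi(\lambda)\,d\lambda}{\sqrt{s^2-\lambda^2}}.\tag{4}
$$

Here $\chi$ is the normal-state pair susceptibility at Matsubara frequency $2\lambda$. The static gap equation is $G(\Delta_0)=1/U$. We supplement it with a stability condition:

$$
G(\Delta_0)=\frac1U,\qquad \int_0^{\Delta_0}G(s)\,ds\ge\frac{\Delta_0}{U}.\tag{5}
$$

Let $U_*$ be the infimum of the couplings for which Eq. (5) has a solution $\Delta_0>0$. Let $U_c=1/\chi(\lambda_0)$, with $U_c=0$ if $\chi$ diverges there.

**Theorem.** *The limit $e_0=\lim_{N\to\infty}E_0/N$ exists and equals the minimum of $\mathcal E$ over all periodic fields. The minimum is attained as follows.*

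*(i) For $U\le U_c$, by $\Delta=0$.*

*(ii) For $U_c<U<U_*$, by the kink crystal*

$$
\Delta(\tau)=(b-a)\,\mathrm{sn}\!\left((a+b)\tau,\ \frac{b-a}{b+a}\right),\qquad 0<a<\lambda_0<b,\tag{6}
$$

*where the second argument is the modulus and $a,b$ are fixed by Eq. (C2). Every static field has strictly higher energy.*

*(iii) For $U\ge U_*$, by the constant $\Delta_0$ that solves Eq. (5), which is unique.*

*The order parameter $\overline{|\Delta|^2}=-U^2\partial_Ue_0$ is continuous in $U$. On the square lattice, $U_c=U_*=0$. On all the other lattices,*

$$
U_c<U_s<U_*\le1/\chi(0),\tag{7}
$$

*where $U_s=1/\max G$ is the coupling at which the static solution ends.*

*Analytical solution for arbitrary pair fields*—We now prove the theorem, leaving four technical steps to the End Matter. Appendix A relates $E_0$ to pair fields. For every smooth periodic $\Delta$,

$$
\limsup_{N\to\infty}E_0/N\le\mathcal E[\Delta],\tag{8}
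$$

and for every $\beta>0$,

$$
\liminf_{N\to\infty}\frac{E_0}{N}\ge\frac1\beta\inf_{\Delta\in L^2[0,\beta]}\left\{\frac1U\int_0^\beta|\Delta|^2d\tau-\big\langle\ln\|M(\epsilon_{\boldsymbol k})\|\big\rangle\right\},\tag{9}
$$

with $M$ evaluated at $\tau=\beta$.

For $\epsilon=-i\lambda$ with real $\lambda$, Eq. (2) is the eigenvalue equation of a self-adjoint Dirac operator in $\tau$. As in the finite-gap theory of the Peierls problem [13], we use its spectral data as variables. Let $Pu$ be the harmonic extension of $u(\lambda)$ to the upper half-plane. Let $\Lambda=|\partial_\lambda|$, so that $\Lambda u$ is minus the upward derivative of $Pu$ on the real axis.

For a periodic field, put $u(\lambda)=\ell(-i\lambda)$. Floquet theory [14] states that $u=0$ on the Dirac bands, that $\Lambda u=1$ in the gaps, and that

$$
\overline{|\Delta|^2}=\frac2\pi\int u\,d\lambda,\qquad
\ell(\epsilon)=|\mathrm{Re}\,\epsilon|+(Pu)\big(-\mathrm{Im}\,\epsilon+i|\mathrm{Re}\,\epsilon|\big).\tag{10}
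$$

The zone average of the Poisson kernel is $2\chi/\pi$. Hence

$$
\mathcal E=e_{\rm N}-\frac2\pi\int g\,u\,d\lambda,\qquad g=\chi-\frac1U.\tag{11}
$$

The energy is therefore linear in $u$. A constant field has $u=\sqrt{(\Delta_0^2-\lambda^2)_+}$, which gives the gap equation in Eq. (5).

Appendix B extends this to an arbitrary $\Delta\in L^2[0,\beta]$. The braces in Eq. (9), divided by $\beta$, are at least the right side of Eq. (11) minus $\beta^{-1}\ln2$, for a smooth, bounded, integrable $u$ with

$$
u\ge0,\qquad\Lambda u\le1.\tag{12}
$$

It remains to maximize $\int gu$ under these linear constraints.

Appendix D shows that $\chi$ increases strictly on $(0,\lambda_0)$ and decreases strictly on $(\lambda_0,\infty)$. For $U\le U_c$ we thus have $g\le0$, which proves (i).

For $U>U_c$, Appendix C constructs a set $I$ and a function $w$ in the Sobolev space $H^1$ such that

$$
w\ge0,\qquad w=0\ \text{off } I,\qquad\Lambda w=g\ \text{on } I,\qquad\Lambda w>g\ \text{off }\bar I.\tag{13}
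$$

Moreover, $w$ does not vanish identically on any subinterval of $I$. If Eq. (5) has a solution, then $I=(-\Delta_0,\Delta_0)$. Otherwise $I=\{a<|\lambda|<b\}$ with $0<a<\lambda_0<b$. Every $u$ obeying Eq. (12) then satisfies

$$
\int gu\le\int u\,\Lambda w=\int w\,\Lambda u\le\int w.\tag{14}
$$

Equality holds for a periodic field whose gap set is $I$. The constant $\Delta_0$ has gap set $(-\Delta_0,\Delta_0)$, and the field (6) is known to have gap set $\{a<|\lambda|<b\}$ [13,15]. Letting $\beta\to\infty$ in Eq. (9) and comparing with Eq. (8), we obtain

$$
e_0=e_{\rm N}-\frac2\pi\int w\,d\lambda .\tag{15}
$$

Equality in Eq. (14) requires $u=0$ off $\bar I$, and $\Lambda u=1$ where $w>0$. Since $\Lambda u\le0$ on any interval where $u=0$, the optimal gap set is unique. In particular, static fields are not optimal when $a>0$.

Write $a=0$, $b=\Delta_0$ in the static case. Then $(a,b)$ is the unique minimizer of a function that is continuous in $(a,b,U)$, and it is locally bounded by Eq. (C2). It therefore depends continuously on $U$. So does $\overline{|\Delta|^2}$, which equals $-U^2\partial_Ue_0$ by the envelope theorem. As $U\downarrow U_c$, Eq. (C2) forces an average of $\chi$ over $[a,b]$ to approach $\sup\chi$, so $a,b\to\lambda_0$.

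To order the phases, let $\tilde w$ belong to a coupling $\tilde U>U$. Wherever $w>\tilde w$, we have $\Lambda(w-\tilde w)<0$. Testing against $(w-\tilde w)_+$ gives $w\le\tilde w$. Once the static solution is optimal, it therefore remains so at larger $U$. This proves (ii) and (iii).

Finally, suppose $\lambda_0>0$. Then $U_c<U_s$, because $G$ is an average of $\chi$. The inequality in Eq. (5) fails at a maximum of $G$, so $U_s<U_*$. Appendix C gives a static solution whenever $g(0)\ge0$. This proves Eq. (7), and also $U_*=0$ on the square lattice, where $\chi(0)=\infty$. ∎

The gap equation itself has a closed form. Let $\rho$ be the ordinary density of states per spin at $\gamma=0$, and let $\kappa^2=1-\gamma^2$. Appendix D gives

$$
G(\Delta_0)=\int_0^{\Delta_0/\gamma}\frac{\rho(\xi)\,d\xi}{\sqrt{\Delta_0^2+\kappa^2\xi^2}}.\tag{16}
$$

Spin depairing thus narrows the band by the factor $\kappa$ and cuts off the pairing integral at $\Delta_0/\gamma$.

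*Pair crystal on the cubic lattice*—Here $\chi$ peaks at $\lambda_0=2\gamma$, so pairing sets in at the nonzero Matsubara frequency $4\gamma$. The exact threshold is

$$
\frac{2\pi}{U_c}=\sum_{n\ge0}c_n\int_0^1\frac{x^{2n}\,dx}{\sqrt{\gamma^2+\kappa^2x^2}},\qquad
c_n=\frac4{\pi^3}\left[\frac{2^nn!}{(2n)!}\right]^2\int_0^\infty t^{2n}K_0(t)^3dt,\tag{17}
$$

with $c_0,\dots,c_3\simeq0.89644,\ 0.02425,\ 0.00151,\ 0.00012$.

For $\gamma=1/2$, this gives $U_c\simeq4.574$, while $U_*<4.61$. The jump reported in Ref. [4] at $U\simeq4.59$ lies between these values, as Eq. (7) requires, and is not a transition of the ground state. Across this narrow window, the order parameter rises continuously from zero and the kinks separate until the field becomes static.

The crystal is itself exceptional. At the edge of an open Dirac gap, the one-period propagator is a nontrivial Jordan block, so EPs occur where $\epsilon_{\boldsymbol k}=\pm ia$ or $\pm ib$. The band covers the imaginary segment $|\epsilon|\le6\gamma$. The exceptional lines at $\pm ia$ are therefore present throughout the phase. A second family, at $\pm ib$, is present whenever $b<6\gamma$, in particular near $U_c$.

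*Exceptional superfluid on the square lattice*—Here $\chi$ decreases monotonically from a logarithmic divergence at $\lambda=0$. The static solution of Ref. [4] is therefore exact for all $U$ and $\gamma$, and it has EPs for $\Delta_0\le4\gamma$.

At $\Delta_0=4\gamma$, the cutoff in Eq. (16) reaches the band edge, where $\rho=1/(4\pi)$. The slope $G'$ jumps by $1/(16\pi\gamma)$, and so $\partial_U^2e_0$ is discontinuous. The appearance of EPs is thus a second-order transition of the many-body ground state. At weak coupling, $\rho(\xi)\simeq\ln(16/\xi)/(2\pi^2)$ gives

$$
\ln\Delta_0=-\frac{2\pi^2\sqrt{1-\gamma^2}}{U\,\mathrm{arccosh}(1/\gamma)}+O(1).\tag{18}
$$

This extends to all $\gamma$ the exponent evaluated in Ref. [4] at $\gamma=1$.

This robustness requires equal hoppings. For $0<t_2<1$, the maximum of $\chi$ is finite and lies at $\lambda_0>0$. Then $U_c>0$, and superfluidity sets in as a crystal. The band covers the imaginary segment $2\gamma(1-t_2)\le|\epsilon|\le2\gamma(1+t_2)$. Just above $U_c$, EPs at $\pm ib$ therefore exist for arbitrarily weak interchain hopping.

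On the chain, $U_c=0$ and the crystal occupies all of $0<U<U_*$. At $\gamma=1$, Eq. (16) gives $G(s)=\arcsin[\min(1,s/2)]/(\pi s)$, and Eq. (5) yields $U_*=2e\simeq5.44$. The static theory has no superfluid solution at all below $U_s=4$.

*Conclusion*—We have obtained the exact energy density of the BCS model with spin depairing on rectangular and cubic lattices. The static theory is exact precisely when Eq. (5) holds or the system is normal. Otherwise it is replaced by a kink crystal in imaginary time, and the order parameter never jumps.

The theorem concerns the zero-momentum pair channel at half filling with periodic boundaries. For the Hubbard model, it identifies the optimal spatially uniform field, but does not exclude spatially modulated order. The term "crystal" refers to the minimizing imaginary-time field, and we make no claim about oscillations in real time.

## End Matter

*Appendix A: Many-body bounds*—Each level $(\boldsymbol k\uparrow,-\boldsymbol k\downarrow)$ has two singly occupied states, on which $H$ acts trivially, and a pseudospin doublet. We use the Hubbard–Stratonovich representation of Ref. [9] in stochastic form (see also Ref. [16]). Put $\Delta\,d\tau=\sqrt{U/2N}\,(d\xi_1-i\,d\xi_2)$, with independent Brownian motions $\xi_{1,2}$, and read Eq. (2) in the Stratonovich sense. Itô's formula gives

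$$
e^{-\beta H}=\mathbb E\bigotimes_{\boldsymbol k}\big[1_2\oplus M(\epsilon_{\boldsymbol k})\big].\tag{A1}
$$

Equation (2) also implies $\det M=1$ and

$$
M(-\epsilon^*)=\sigma^xM(\epsilon)^*\sigma^x,\tag{A2}
$$

where the star denotes entrywise conjugation.

To prove Eq. (8), pair $\boldsymbol k$ with $(\pi,\dots,\pi)-\boldsymbol k$. This sends $\epsilon$ to $-\epsilon^*$ and has no fixed point for our $L$. Consider the invariant subspace in which the two levels of each pair are either both in their doublets or both singly occupied by spin up. Its dimension is $5^{N/2}$. By Eq. (A2), the trace over it has a positive integrand:

$$
5^{N/2}e^{-\beta E_0}\ge\mathbb E\prod_{\boldsymbol k}\big[1+|\mathrm{tr}\,M(\epsilon_{\boldsymbol k})|^2\big]^{1/2}.
$$

Shift the noise by a fixed periodic field $\Delta$, using the Cameron–Martin formula, and apply Jensen's inequality. As $N\to\infty$, the remaining noise vanishes in probability, uniformly in $\epsilon$. Fatou's lemma gives

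$$
\beta\limsup\frac{E_0}N\le\frac{\ln5}2+\frac1U\int_0^\beta|\Delta|^2d\tau-\frac12\big\langle\ln(1+|\mathrm{tr}\,M|^2)\big\rangle .
$$

Letting $\beta\to\infty$ through multiples of the period proves Eq. (8).

To prove Eq. (9), note that $\|M\|\ge1$, so

$$
e^{-\beta E_0}\le\|e^{-\beta H}\|\le\mathbb E\,e^{Nf},\qquad f=\frac1N\sum_{\boldsymbol k}\ln\|M(\epsilon_{\boldsymbol k})\|.
$$

The logarithm of the Frobenius norm of $M$ has bounded drift and quadratic variation $O(1/N)$. Hence $\mathbb E\|M\|^{pN}\le C_p^N$ for each $p$, locally uniformly in $\epsilon$. Hölder's inequality gives $\mathbb Ee^{pNf}\le C_p^N$.

Let $\Gamma$ be the Lipschitz constant of $M$ on a disk containing the band. Cauchy's formula and the same moment bound give $\mathbb P(\Gamma>K)\le(C/K)^N$. For large $K$, this event contributes negligibly by the Schwarz inequality. Outside it, moving each $\epsilon_{\boldsymbol k}$ to a finite $\delta$-net changes $f$ by at most $K\delta$.

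For finitely many energies, the Freidlin–Wentzell theorem gives a large-deviation principle with speed $N$ and rate $U^{-1}\int|\Delta|^2$. Varadhan's lemma applies by the moment bound [17]. It yields Eq. (9) with the energies on the net. Finally, $\ln\|M\|\le C\beta+\int|\Delta|$, so near-optimal fields are bounded in $L^2$, and we may let $\delta\to0$.

*Appendix B: Spectral bound for an arbitrary field*—Put $z=i\epsilon$. By Eq. (A2), it suffices to take $\mathrm{Im}\,z\ge0$, and

$$
M=\begin{pmatrix}q^\#&p\\p^\#&q\end{pmatrix},\qquad q^\#(z)=q(z^*)^*,\quad p^\#(z)=p(z^*)^*,
$$

with entire entries. For $J=-\sigma^z$, Eq. (2) gives $\partial_\tau(M^\dagger JM)=2\,\mathrm{Im}\,z\,M^\dagger M$. Thus $M^\dagger JM\ge J$. Differentiating with respect to the initial time likewise gives $MJM^\dagger\ge J$. The diagonal entries of these inequalities yield

$$
|p|\le|q|,\qquad |q^\#|^2\le1+|p^\#|^2\le|q|^2,\tag{B1}
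$$

so $\|M\|\le2|q|$. The differential identity also gives $|q|\ge e^{\beta\,\mathrm{Im}z}$.

The function $h=\ln|e^{i\beta z}q|$ is therefore nonnegative and harmonic, and Gronwall's inequality bounds it by $\int|\Delta|$. It is thus the Poisson integral of its boundary values. With $u(\lambda)=\beta^{-1}\ln|q(\lambda)|\ge0$, we obtain

$$
\beta^{-1}\ln|q(z)|=\mathrm{Im}\,z+Pu(z).
$$

The Dyson series gives

$$
h(iy)=\mathrm{Re}\iint_{s<\tau}\Delta^*(\tau)\Delta(s)e^{-2y(\tau-s)}ds\,d\tau+O(y^{-2}).
$$

Comparing the limit of $y\,h(iy)$ as $y\to\infty$ with the Poisson formula gives the Zakharov–Shabat trace identity [18],

$$
\frac1\beta\int_0^\beta|\Delta|^2d\tau=\frac2\pi\int u\,d\lambda .
$$

Lastly, Eq. (B1) says that $|q(z)|\ge|q(z^*)|$. The upward derivative of $\ln|q|$ on the real axis is therefore nonnegative, which is $\Lambda u\le1$. Averaging over $\boldsymbol k$ gives the bound used in the main text.

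*Appendix C: Construction of $w$*—Regard $g$ as a function of $x=\lambda^2$. By Appendix D, it is unimodal, exceeds $-1/U$, and tends to $-1/U$ at infinity. It is locally Hölder continuous, apart from a possible logarithmic divergence at its maximum. It is positive exactly on an interval $(x_-,x_+)$, which starts at $0$ if $g(0)\ge0$.

Let $\nu$ be the arcsine probability measure on $[a^2,b^2]$, and define

$$
A(a,b)=\int g\,d\nu,\qquad D(x)=\int\frac{g(y)-g(x)}{y-x}\,d\nu(y).
$$

Assume $A=0$. Let $w$ be even and continuous, zero for $\lambda\ge b$, and equal to a constant $m$ on $[0,a]$, with

$$
w'(\lambda)=|S(\lambda)|\,D(\lambda^2)\quad(a<\lambda<b),\qquad S(z)=\sqrt{(z^2-a^2)(z^2-b^2)}.
$$

The branch is $S\sim z^2$ at infinity. The function $F(z)=S(z)\int g(y)\,d\nu(y)/(z^2-y)$ is analytic in the upper half-plane. It is $O(z^{-2})$ because $A=0$, and its boundary imaginary part is $-w'$. Hence $\Lambda w=\mathrm{Re}\,F$, that is,

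$$
\Lambda w-g=\begin{cases}|S|D,&|\lambda|<a,\\0,&a<|\lambda|<b,\\-|S|D,&|\lambda|>b.\end{cases}\tag{C1}
$$

We show that Eq. (13) holds for $a=0$ under condition (5), and otherwise for a solution of

$$
A(a,b)=0,\qquad m=-\int_a^b|S(\lambda)|D(\lambda^2)\,d\lambda=0.\tag{C2}
$$

*Sign of $D$.* Let $c=g(x)\le0$, and let $x'$ be the other point where $g=c$. Unimodality gives, for almost every $y$,

$$
\frac{g(y)-c}{y-x}>\frac{g(y)-c}{x'-x}\qquad\text{if }x<x',
$$

and the reverse inequality if $x>x'$. If no $x'$ exists, then $x\ge x_+$ and the left side is negative. Integrating and using $A=0$, we find

$$
D>0\ \text{ for }x\le x_-\ \ (\text{if }g(0)<0),\qquad D<0\ \text{ for }x\ge x_+.\tag{C3}
$$

If $a^2\le x_-$ and $b^2\ge x_+$, Eqs. (C1) and (C3) give the strict inequality in Eq. (13). Also, $w$ cannot be constant on a subinterval of $I$ where $g\le0$.

*Sign of $w$.* For the same range of $a,b$, suppose $m\ge0$. By Eq. (C3), the negative part $w_-$ is supported where $\Lambda w=g\ge0$. Then

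$$
0\le\int w_-\Lambda w\le-\int w_-\Lambda w_-,
$$

so $w\ge0$. If $w$ vanished on a subinterval of $I$, we would have $g=\Lambda w<0$ there, which Eq. (C3) excludes.

Two boundary cases follow.

- If $b^2=x_+$, then $m<0$. Otherwise $w\ge0$ and $w(b)=0$, which forces $g(b^2)=\Lambda w(b)<0$.
- If $a^2=x_->0$, then $m>0$. Otherwise the same test applied to $w-m$ shows that $a$ is a global minimum of $w$, which forces $g(a^2)<0$.

*Existence.* If $g(0)\ge0$, take $a=0$. Since $A(0,\sqrt{x_+})>0$ and $A<0$ for large $b$, there is a root with $b^2>x_+$. The test above gives $w\ge0$ without any assumption on $m$.

If $g(0)<0$, consider the rectangle $0\le a^2\le x_-$, $x_+\le b^2\le X$, with $X$ large. We have $A>0$ at the corner $(x_-,x_+)$ and $A<0$ on the edge $b^2=X$. The zero set of $A$ separates the two. It therefore contains a connected set joining the edge $a^2=x_-$ to the union of the edges $a=0$ and $b^2=x_+$.

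On this set, $m$ is continuous and starts positive. Either it vanishes somewhere, giving Eq. (C2), or it stays positive. In the latter case the set must end at $a=0$, since $m<0$ on $b^2=x_+$. Both cases give Eq. (13).

*The static case.* For $a=0$, we have $A=G(b)-1/U$. The function

$$
v(\lambda)=\frac1\pi\,\mathrm{arccosh}\frac b{|\lambda|}=\int_{|\lambda|}^b\frac{ds}{\pi\sqrt{s^2-\lambda^2}},
$$

extended by zero, satisfies $\Lambda v=\delta(\lambda)$ on $(-b,b)$. Hence

$$
m=\int vg\,d\lambda=\int_0^b\big[G(s)-1/U\big]\,ds .
$$

So $A=0$ and $m\ge0$ are exactly Eq. (5).

Every solution of Eq. (5) has $b^2>x_+$, and thus yields Eq. (13). Indeed, if $b^2\le x_+$, then $g$ changes sign once on $(0,b)$, from negative to positive. As $v\sqrt{b^2-\lambda^2}$ is decreasing, $A=0$ would then imply $m<0$.

*Appendix D: Shape of the susceptibility*—Write $2\sum_jt_je^{ik_j}=Re^{i\theta}$. A common shift of all $k_j$ shows that $\theta$ is uniform and independent of $R$. Also, $\epsilon_{\boldsymbol k}=-R(\cos\theta+i\gamma\sin\theta)$. Put $\Sigma=\sqrt{\lambda^2+\kappa^2R^2}$. Integrating Eq. (4) over $\sin\theta$ gives

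$$
\chi(\lambda)=\left\langle\frac1{2\pi\Sigma}\ln\left|\frac{\Sigma+R}{\Sigma-R}\right|\right\rangle=\int_0^{\lambda/\gamma}\frac{\eta(x)\,dx}{\sqrt{\lambda^2+\kappa^2x^2}},\qquad
\eta(x)=\frac1\pi\left\langle\frac R{R^2-x^2}\right\rangle.\tag{D1}
$$

Principal values are understood, and the second equality is an elementary integral at fixed $R$.

The arcsine mean of $\eta$ over $(-s,s)$ is $\langle\Theta(R-s)/(\pi\sqrt{R^2-s^2})\rangle=\rho(s)$. Rescaling $x$ by $\lambda$ in Eq. (D1) and taking this mean proves Eq. (16).

Differentiating Eq. (D1) gives

$$
\lambda\chi'(\lambda)=\eta(\lambda/\gamma)-\int_0^{\lambda/\gamma}\eta(x)\,\frac{\lambda^2\,dx}{(\lambda^2+\kappa^2x^2)^{3/2}}.\tag{D2}
$$

The weight is a nonincreasing probability density. Since $\int_0^x\eta=x\,\chi(x)|_{\gamma=1}>0$, the weighted mean is positive. For $\lambda/\gamma>R_1\equiv2\sum_jt_j$, we have $\eta(\lambda/\gamma)<0$ and hence $\chi'<0$. By Eq. (D2), unimodality follows once we show:

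(★) $\eta$ increases on $(0,R_0)$. On $(R_0,R_1)$, it decreases and lies below $\eta(0^+)$.

*Rectangular lattices.* Here $R\ge R_0$, so the first statement is immediate. The variable $R^2$ has the arcsine law on $[R_0^2,R_1^2]$. Thus $\langle(R^2-x^2)^{-1}\rangle=0$ for $R_0<x<R_1$, and there

$$
\eta(x)=\frac1\pi\left\langle\frac1{R+x}\right\rangle .
$$

This proves the second statement. For $t_2>0$, the singularities of $\eta$ are at worst inverse square roots, so $\chi$ is locally Hölder continuous for $\lambda>0$. Equation (D1) gives a logarithmic divergence at $\lambda_0$ for $t_2=0$ and $t_2=1$.

*Cubic lattice.* Here $r=R/2$ is the length of a three-step planar random walk. Its moments $W(s)=\langle r^s\rangle$ and density $p_3$ satisfy [19]

$$
(s+4)^2W(s+4)-2(5s^2+30s+46)W(s+2)+9(s+2)^2W(s)=0,
$$

$$
W(-1)=0.896441\ldots,\qquad W(1)=1.574597\ldots,
$$

$$
p_3(r)=-\frac3{2\pi^2}\ln|r-1|+O(1)\quad(r\to1),\qquad p_3(3^-)>0.
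$$

Let $y(x)=2\pi\eta(2x)$. For $|x|<1$, write $J_0$ in terms of Hankel functions and rotate the contour:

$$
2\pi\rho(2x)=\int_0^\infty J_0(t)^3\cos(xt)\,dt=\frac4{\pi^3}\int_0^\infty K_0(t)^3\cosh(xt)\,dt.
$$

Inverting the arcsine mean gives $y=\sum_nc_nx^{2n}$ on $(0,1)$, with the positive coefficients of Eq. (17) and $c_0=W(-1)$. This proves the first part of (★), and also Eq. (17). Since $-K_0'\ge K_0$, two integrations by parts give $c_{n+1}\le2c_n/9$. Hence $y(1^-)\le9c_0/7$.

For $x>1$, use $Y(z)=\langle r/(r^2-z^2)\rangle$, whose boundary value is $Y(x+i0)=y+i\pi p_3/2$. Insert the expansion $Y=-\sum_nW(2n+1)z^{-2n-2}$ into the moment recursion and continue analytically. With $\vartheta=x\partial_x$, this shows that $Y$, and hence $y$, satisfies

$$
(x^2-1)(x^2-9)\vartheta^2y+(2x^4-18)\vartheta y=Q\,(T-y),\tag{D3}
$$

$$
Q=x^4-2x^2+9>0,\qquad T=\frac{9W(-1)-W(1)x^2}{Q}.
$$

This equation also generates the values of $c_n$ quoted above.

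At $x=1$, both exponents of Eq. (D3) vanish. Thus $Y=Y_1+Y_2\ln(1-z)$, where $Y_{1,2}$ are analytic and $Y_2$ is a multiple of the real regular homogeneous solution. Boundedness of $y(1^-)$ and the singularity of $p_3$ fix $Y_2(1)=-3i/(4\pi)$. Hence $y$ is regular on both sides of $1$ and drops there by $3/4$:

$$
y(1^+)\le\frac97c_0-\frac34<0.41<T(1)\simeq0.81<y(0).
$$

Equation (D3) then gives $y'(1^+)=[y(1^+)-T(1)]/2<0$. Also, $y\to-\infty$ logarithmically as $x\uparrow3$, because $p_3(3^-)>0$. In particular, $\chi$ is locally Hölder continuous.

The function $T$ decreases on $[1,3]$. Indeed, with $v=x^2$, its derivative has the sign of $W(1)(v^2-9)-18W(-1)(v-1)$. This is convex in $v$, and it is negative at $v=1$ and $v=9$ because $W(1)<2W(-1)$.

Suppose that $y$ were not decreasing on $(1,3)$. It would then have a local minimum $x_1$ followed by a higher local maximum $x_2$. The leading coefficient of Eq. (D3) is negative on this interval, so

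$$
T(x_1)\le y(x_1)<y(x_2)\le T(x_2).
$$

This contradicts the monotonicity of $T$ and completes the proof of (★).

## References

[1] K. Yamamoto, M. Nakagawa, K. Adachi, K. Takasan, M. Ueda, and N. Kawakami, Phys. Rev. Lett. **123**, 123601 (2019).

[2] S. Uchino and N. Kawakami, Phys. Rev. A **85**, 013610 (2012).

[3] T. Hayata and A. Yamamoto, Phys. Rev. B **104**, 125102 (2021).

[4] S. Takemori, K. Yamamoto, and A. Koga, *Spin-Depairing-Induced Exceptional Fermionic Superfluidity*, Phys. Rev. Lett. (2025), arXiv:2504.19525.

[5] S. Takemori, K. Yamamoto, and A. Koga, J. Low Temp. Phys. **222**, 37 (2026), arXiv:2509.17414.

[6] N. N. Bogoliubov Jr., Physica **32**, 933 (1966); J. M. Román, G. Sierra, and J. Dukelsky, arXiv:cond-mat/0202070.

[7] J. Links, A. Moghaddam, and Y.-Z. Zhang, arXiv:1304.5818.

[8] M. Ginzburg, S. Rademacher, and G. De Palma, arXiv:2601.13038.

[9] V. Galitski, arXiv:1003.2237.

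[10] Z. Cai, Y. Huang, and W. V. Liu, arXiv:1902.09747.

[11] G. A. Starkov and K. B. Efetov, arXiv:2011.12157.

[12] R. Arouca, E. C. Marino, and C. Morais Smith, arXiv:2108.01747.

[13] S. A. Brazovskii, S. A. Gordyunin, and N. N. Kirova, JETP Lett. **31**, 456 (1980); E. D. Belokolos, Theor. Math. Phys. **45**, 1022 (1980).

[14] P. Kargaev and E. Korotyaev, Commun. Math. Phys. **169**, 597 (1995).

[15] M. Thies, arXiv:hep-th/0308164; G. Başar and G. V. Dunne, arXiv:0806.2659.

[16] D. A. Rowlands and A. Lamacraft, arXiv:1711.00828.

[17] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Secs. 4.3 and 5.6.

[18] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

[19] J. M. Borwein, D. Nuyens, A. Straub, and J. Wan, Ramanujan J. **26**, 109 (2011); J. M. Borwein, A. Straub, J. Wan, and W. Zudilin, arXiv:1103.2995.
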